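\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,thm-restate,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{\mathrm{Alt}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{corol}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{obs}[teo]{Observation}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}

\begin{document}
\title{On regular graphs with prescribed degree, girth and endomorphism monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph \emph{represents} a monoid if its endomorphism monoid is isomorphic to it. Knauer and Puig i Surroca [arXiv:2502.11421] represent every finite monoid by a regular graph of some degree. We show that a monoid represented by a connected graph of maximum degree $k\ge2$ is represented by a $d$-regular graph of girth $g$, for all $d\ge k+1$ and $g\ge4$. The same holds for every monoid of transformations of $k$ points. Both degree bounds are sharp. The first result extends to graphs in which no component is a proper retract of another. Without this condition no bound on $d$ exists, even for $k=2$. We also show that for $d\ge6$ almost all $d$-regular graphs have no endomorphism but the identity, which is false for $d=3,4$. This answers three questions of Knauer and Puig i Surroca, and one of Petrov for all $d\ne5$.
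\end{abstract}

\begin{center}\small
\textbf{Mathematics Subject Classifications:} 05C25, 20M30, 05C60, 05C80

\textbf{Keywords:} endomorphism monoid, regular graph, girth, rigid graph, random graph
\end{center}

\section{Introduction}

\hfill Every structure in this paper is finite.

A graph $G$ \emph{represents} a monoid $M$ if its \emph{endomorphism monoid} $\End(G)$ is isomorphic to $M$. It is \emph{rigid} if it represents the trivial monoid. Hedrl\'in and Pultr~\cite{HP65} represent every monoid by a graph, and Hell and Ne\v{s}et\v{r}il~\cite{HN73} represent every group by a cubic graph. Babai and Pultr~\cite{BP80} prove that graphs of bounded degree do not suffice for all monoids, and ask whether regular graphs do.

Knauer and Puig i Surroca~\cite{KP} answer this positively, with graphs of any given odd girth $g\ge7$. For each such $g$ and each $d\ge3$ they also find infinitely many $d$-regular graphs of odd girth $g$ that are \emph{mutually rigid}, i.e., rigid and without homomorphisms between them. In their representation theorem the degree cannot be chosen, and their constructions do not exclude short even cycles. They leave the following questions open~\cite[Section~6]{KP}.
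\begin{enumerate}[label=(Q\arabic*)]
\item Given $k$, is there a $d$ such that every monoid represented by a graph of maximum degree at most $k$ is represented by a $d$-regular graph?
\item Is there such a $d$ for the class of $k$-cancellative monoids?
\item Are there rigid $d$-regular graphs of arbitrarily large girth for each $d\ge3$?
\item (Petrov, in a comment to~\cite{vdZ}.) Are almost all $d$-regular graphs rigid?
\end{enumerate}

We state our main result for binary relational systems, that is, digraphs with coloured arcs. Let $\Delta^\pm(D)$ be the largest indegree or outdegree of $D$ in a single colour. For a graph this is the maximum degree. Call $D$ \emph{admissible} if none of its components is isomorphic to a proper retract of another. All connected systems and all regular graphs are admissible.

\begin{restatable}{teo}{mainthm}\label{thm:main}
Let $d\ge3$ and $g\ge4$. Let $D$ be an admissible binary relational system with $\Delta^\pm(D)<d$, for instance a connected graph of maximum degree less than $d$. Then $\End(D)$ is represented by infinitely many $d$-regular graphs of girth $g$, with no homomorphism from one to another. If $D$ is connected, then so are these graphs.
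\end{restatable}

The closest earlier result on the degree is~\cite[Lemmas~3.1 and~4.1]{KPsparse}. It represents $\End(D)$ by a graph of maximum degree at most $\max(\Delta^\pm(D)+1,3)$, which need not be regular. So for admissible $D$, regularity and any girth $g\ge4$ are available at the same degree.

A monoid is \emph{right $k$-cancellative} if $xy=z$ has at most $k$ solutions $x$ for all $y,z$. \emph{Left $k$-cancellative} monoids are defined dually.

\begin{restatable}{corol}{maincor}\label{cor:main}
Let $d\ge3$ and $g\ge4$. Each of the following monoids is represented by infinitely many connected $d$-regular graphs of girth $g$, with no homomorphism from one to another:
\begin{enumerate}
\item the trivial monoid;
\item every right $(d-1)$-cancellative monoid, in particular every group and every monoid of order less than $d$;
\item every monoid of transformations of a set with fewer than $d$ elements.
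\end{enumerate}
\end{restatable}

This contains both theorems of~\cite{KP} quoted above. Part (i) answers (Q3) and part (ii) answers (Q2) for right cancellation. For left cancellation the answer is negative (Observation~\ref{obs:left}).

Our second result shows that the degree bounds in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}(iii) are optimal, and that admissibility cannot be dropped. In particular, the answer to (Q1) is negative for every $k\ge2$, although it is positive for connected graphs.

\begin{restatable}{teo}{sharpthm}\label{thm:sharp}
Let $G$ be a $d$-regular graph.
\begin{enumerate}
\item If $k\ge2$ and $\End(G)\cong\End(K_{1,k})$, then $d\ge k+1$.
\item If $k\ge4$ and $G$ represents the monoid $N_k$ of transformations of a $k$-set that are bijective or take at most two values, then $d\ge k+1$.
\item If $n\ge6$ and $\End(G)\cong\End(nK_2\sqcup K_{1,2})$, then $d\ge n-1$.
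\end{enumerate}
\end{restatable}

Finally we turn to (Q4). Bollob\'as~\cite{Bol82} shows that for fixed $d\ge3$ the uniformly random $d$-regular graph $G_{n,d}$ on $n$ vertices asymptotically almost surely (a.a.s.) has no non-trivial automorphism. For endomorphisms the answer depends on $d$.

\begin{restatable}{teo}{randomthm}\label{thm:random}
For every fixed $d\ge6$, the graph $G_{n,d}$ is a.a.s.\ rigid. For $d\in\{3,4\}$ it is not.
\end{restatable}

After fixing notation in Section~\ref{sec:notation}, we build gadgets in Section~\ref{sec:gadgets} and use them in Section~\ref{sec:monoids} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorems~\ref{thm:sharp} and~\ref{thm:random} are proved in Sections~\ref{sec:sharp} and~\ref{sec:random}. Section~\ref{sec:discussion} lists what remains open.

\section{Terminology and notation}\label{sec:notation}

Put $[k]=\{1,\dots,k\}$. We write $S_k$ and $\Alt_k$ for the symmetric and alternating groups on $[k]$. Maps are composed from right to left, and monoids of transformations contain the identity map. Graphs are simple. The \emph{girth} of a graph is the least length of a cycle, and the \emph{odd girth} is the least length of an odd cycle.

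A \emph{binary relational system} is a nonempty vertex set with a family of binary relations indexed by \emph{colours}. The related pairs are its \emph{arcs}. A \emph{homomorphism} maps arcs to arcs of the same colour. We regard a graph as a system with one symmetric relation. Components are those of the underlying undirected graph. A \emph{retract} is the subsystem induced by the image of an idempotent endomorphism, and it is \emph{proper} if it is not the whole system. We use two standard facts.

\begin{obs}\label{obs:basic}
An injective homomorphism between connected $d$-regular graphs is an isomorphism. A homomorphism from a cycle of odd length $h$ to a graph of odd girth $h$ is an isomorphism onto an $h$-cycle.
\end{obs}

\section{Rigid gadgets of given girth}\label{sec:gadgets}

Fix $d\ge3$ and $g\ge4$. Set $h=g$ if $g$ is odd and $h=g+5$ if $g$ is even. We first construct mutually rigid subcubic graphs covered by $h$-cycles, and then raise their degrees without creating further $h$-cycles.

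\subsection{Necklaces}

As in the Hedrl\'in--Pultr graph~\cite{HP65} and the tilings of~\cite[Section~4.4]{KP}, folding will be prevented by three shortest odd cycles meeting at a vertex.

For $t\ge h$ let $n=8+10+\dots+2t+(2t+1)$. This number is odd, exceeds $2h$ and increases with $t$. Choose $I\subseteq\mathbb Z_n$ such that the gaps between its consecutive elements are $8,10,\dots,2t,2t+1$. The \emph{necklace} $L_t$ has vertices $v_i,w_i$, \emph{spine} edges $v_iv_{i+1}$ and \emph{legs} $v_iw_i$, for $i\in\mathbb Z_n$. In addition, for each $i\notin I$ it has a \emph{rim}, which is a path of length $h-4$ from $w_{i-1}$ to $w_{i+1}$ with new inner vertices. This rim and the path $w_{i-1}v_{i-1}v_iv_{i+1}w_{i+1}$ form an $h$-cycle $F_i$.

The graph $L_t$ is connected, has maximum degree $3$, and has even order because $h-5$ is even. The $2(t-2)$ vertices $w_{i\pm1}$ with $i\in I$ have degree $2$. Every edge lies in some $F_i$, and two of these cycles share at most one edge.

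\begin{lemma}\label{lem:cycles}
The only cycles of length at most $h$ in $L_t$ are the $F_i$.
\end{lemma}
\begin{proof}
Along such a cycle, a spine edge changes the index by $\pm1$ and a rim changes it by $\pm2$. The total change is a multiple of $n$ of absolute value at most $2h$, so it is zero. A cycle without legs moves in one direction only, so our cycle has a positive even number of legs. If it has two, then it also has $s\ge1$ rims and $2s$ spine edges. Its length is then $2+s(h-2)$, so $s=1$ and it is some $F_i$. If it has four or more legs, then it has at least two rims and two spine edges, and its length is at least $6+2(h-4)>h$.
\end{proof}

\begin{lemma}\label{lem:necklaces}
The necklaces $L_t$, $t\ge h$, are mutually rigid.
\end{lemma}
\begin{proof}
Let $\varphi:L_t\to L_{t'}$ be a homomorphism. We mark the data of $L_{t'}$ with primes. Call a vertex \emph{tight} if it has degree $3$ and any two of its edges lie on a common $h$-cycle. By Lemma~\ref{lem:cycles}, the tight vertices are the $v_i$ with $i-1,i,i+1\notin I$. By Observation~\ref{obs:basic}, $\varphi$ maps a tight vertex to a tight vertex and is injective on its neighbours.

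Let $a<b$ represent consecutive elements of $I$. As $v_{a+2},\dots,v_{b-2}$ are tight, there is a map $\iota(j)=c\pm j$ with $\varphi(v_j)=v'_{\iota(j)}$ for $a+2\le j\le b-2$. Say that $F_j$ is \emph{aligned} if $\iota(j)\notin I'$ and $\varphi$ maps $F_j$ onto $F'_{\iota(j)}$, sending each $v_i$ and $w_i$ of $F_j$ to $v'_{\iota(i)}$ and $w'_{\iota(i)}$. A path with two edges lies in at most one $h$-cycle. Hence $F_j$ is aligned as soon as three consecutive vertices of it are mapped in this way.

This applies for $a+3\le j\le b-3$. In particular $\varphi(w_{a+2})=w'_{\iota(a+2)}$, and the tightness of $v_{a+2}$ gives $\varphi(v_{a+1})=v'_{\iota(a+1)}$. The paths $v_{a+1}v_{a+2}v_{a+3}$ and $v_{a+1}v_{a+2}w_{a+2}$ now show that $F_{a+2}$ and $F_{a+1}$ are aligned. By symmetry, $F_j$ is aligned for all $a<j<b$.

Applying this to the longest gap gives $2t$ consecutive indices outside $I'$, so $t\le t'$. Applying it to all gaps shows that $\varphi$ maps the spine to the spine. Both spines are odd cycles, so $n'\le n$. Therefore $t=t'$, and $\varphi$ induces an automorphism of the spine that preserves $I$. There are at least three gaps, all of different lengths, so this automorphism is the identity. Since every $F_j$ is aligned, $\varphi$ is the identity.
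\end{proof}

\subsection{Raising the degrees}

The next proof adapts the edge exchange of Erd\H{o}s and Sachs~\cite{ES63}.

\begin{lemma}\label{lem:gadget}
For every $r$ and all sufficiently large $t$ there is a graph $R\supseteq L_t$ on $V(L_t)$, with $2r$ distinguished vertices called \emph{terminals}, such that
\begin{enumerate}
\item the terminals have degree $d-1$ and all other vertices have degree $d$;
\item any two terminals are at distance at least $h$;
\item $R$ has girth $g$ and odd girth $h$, and all its $h$-cycles are contained in $L_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g$ is odd, let $L=L_t$. If $g$ is even, take two rims at distance at least $h$. Choose inner vertices $x,x'$ of one and $y,y'$ of the other, each pair at distance $g/2-1$ along its rim. Let $L=L_t+xy+x'y'$. A new cycle of length at most $h$ must consist of both new edges, an $x$--$x'$ path and a $y$--$y'$ path. By Lemma~\ref{lem:cycles}, each of these paths either follows its rim or has length at least $h-(g/2-1)$. So the only such cycle is the $g$-cycle that follows both rims. In both cases $L$ has maximum degree $3$ and satisfies (iii).

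Let $F$ be a largest set of new edges such that $L+F$ has maximum degree at most $d$ and no cycle of length at most $h$ through an edge of $F$. Suppose that $L+F$ is not $d$-regular. Its order is even, so there are vertices $u,v$ of degree less than $d$, where either $u\ne v$, or $u=v$ has degree at most $d-2$. Since $t$ is large, some vertex $z$ of degree $2$ in $L$ is at distance more than $h+1$ from $u$ and $v$ in $L+F$.

If $z$ has degree less than $d$ in $L+F$, then we can add $uz$ to $F$. Otherwise there is an edge $zz'\in F$, and we replace it by $uz$ and $vz'$. A cycle of length at most $h$ through one or both of these edges would contain a path of $L+F-zz'$ of length less than $h$, either from $\{u,v\}$ to $\{z,z'\}$ or from $z$ to $z'$. Neither exists. So $F$ can be enlarged in both cases, a contradiction.

Thus $L+F$ is $d$-regular and $|F|\ge t-2$. For large $t$ we can pick $r$ edges of $F$ at pairwise distance at least $h$. Delete them, and take their ends as terminals.
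\end{proof}

\section{Monoids from regular graphs of given degree}\label{sec:monoids}

The obstacle to regularity is that an endomorphism can change the degree of a vertex. Any padding must then be allowed to fold, yet it must not fold under the identity. Knauer and Puig i Surroca~\cite[Section~5.1]{KP} handle this with padding that collapses exactly under the non-invertible endomorphisms. They enforce the collapse by joining the padding to the units of a Cayley graph, which makes degrees large.

We keep the idea of a collapse, but enforce it with bounded degree. In each component we single out elements that detect isomorphisms (Section~\ref{sec:detect}). A second copy of the component then carries this information to all the padding (Section~\ref{sec:layers}). We begin with the final step, the passage to graphs.

\subsection{From networks to graphs}

A \emph{network} $X$ consists of a set of \emph{blocks}, a set of \emph{hubs}, two permutations $\alpha,\beta$ of the blocks, and the following data. Each block has a \emph{type}, and each type has a set of \emph{slots}, disjoint from those of the other types. For each block $x$ and each slot $i$ of its type, a hub $x[i]$ is given.

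The \emph{degree} of a hub $p$ is the number of pairs $(x,i)$ with $x[i]=p$. The hub is \emph{mixed} if at least two different slots occur in these pairs. A \emph{homomorphism} $\varphi$ maps hubs to hubs and blocks to blocks of the same type, commutes with $\alpha$ and $\beta$, and satisfies $\varphi(x[i])=\varphi(x)[i]$. Components are those of the graph that joins $x$ to $\alpha x$, $\beta x$ and all $x[i]$.

The following is a version of the \v{s}\'ip product, see~\cite[Section~4.4]{HN04} and~\cite[Section~4.2]{KP}.

\begin{lemma}\label{lem:network}
If every hub of a nonempty network $X$ is mixed and has degree $d$, then $\End(X)$ is represented by infinitely many $d$-regular graphs of girth $g$, with no homomorphism from one to another. They are connected if $X$ is.
\end{lemma}
\begin{proof}
For each type, take a graph from Lemma~\ref{lem:gadget} with two terminals $a_i,b_i$ for every slot $i$ of the type, and two terminals $a_\gamma,b_\gamma$ for each $\gamma\in\{\alpha,\beta\}$. Use different necklaces for different types. For each block $x$ let $R_x$ be a copy of the graph of its type, with terminals $a_i(x),b_i(x),a_\gamma(x),b_\gamma(x)$. For each hub $p$ take two \emph{hub vertices} $p^a,p^b$. Let $G$ be the disjoint union of all of these, with the additional edges
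\[
\{a_i(x),x[i]^a\},\qquad\{b_i(x),x[i]^b\},\qquad\{a_\gamma(x),b_\gamma(\gamma x)\}.
\]
Each terminal receives exactly one additional edge. So $G$ is $d$-regular, and it is connected if $X$ is. A cycle through an additional edge crosses some $R_x$ between two terminals, so it is longer than $h$. Hence $G$ has girth $g$ and odd girth $h$, and the union of its $h$-cycles is the disjoint union of the necklaces.

Let $\Phi\in\End(G)$. By Observation~\ref{obs:basic}, $\Phi$ maps the necklace of $R_x$ into the necklace of some $R_{\varphi(x)}$. By Lemma~\ref{lem:necklaces}, $\varphi(x)$ has the type of $x$, and $\Phi$ is the canonical bijection $R_x\to R_{\varphi(x)}$. Thus $a_\gamma(\varphi(x))$ is adjacent to $b_\gamma(\varphi(\gamma x))$, and this can only be through an additional edge. So $\varphi$ commutes with $\alpha$ and $\beta$.

Let $p=x[i]=x'[i']$ with $i\ne i'$. Then $\Phi(p^a)$ is a common neighbour of the distinct terminals $a_i(\varphi(x))$ and $a_{i'}(\varphi(x'))$. If it were in some $R_y$, then both terminals would be in $R_y$ too, contradicting Lemma~\ref{lem:gadget}(ii). So it is a hub vertex. The same holds for $\Phi(p^b)$. It follows that $\Phi(p^a)=\varphi(y)[j]^a$ and $\Phi(p^b)=\varphi(y)[j]^b$ whenever $y[j]=p$. Hence $\varphi$ extends to an endomorphism of $X$, which induces $\Phi$. Conversely, every endomorphism of $X$ induces one of $G$, and this correspondence respects composition.

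Finally, by Lemma~\ref{lem:necklaces} there is no homomorphism between two such graphs built from disjoint sets of necklaces.
\end{proof}

\subsection{Detecting isomorphisms}\label{sec:detect}

An \emph{algebra} is a set $A$ partitioned into \emph{sorts}, together with \emph{operations}, each of which maps one sort into another. Homomorphisms preserve sorts and commute with the operations. Components are those of the graph that joins $x$ to $f(x)$ for each operation $f$ defined at $x$.

\begin{lemma}\label{lem:detect}
Let $D$ be admissible with $\Delta^\pm(D)<d$. There are an algebra $A$, connected if $D$ is, and a set $U\subseteq A$ meeting every component, such that
\begin{enumerate}
\item $\End(A)\cong\End(D)$, and each element has at most $d-1$ preimages under each operation;
\item two endomorphisms of $A$ that agree on $U$ are equal;
\item if $\varphi:B\to B'$ is a homomorphism between components of $A$, then $\varphi(U\cap B)=U\cap B'$ when $\varphi$ is an isomorphism, and $\varphi(B)\cap U=\emptyset$ otherwise.
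\end{enumerate}
\end{lemma}
\begin{proof}
We allow walks in $D$ to use arcs in either direction. The \emph{pattern} of a walk lists the colour and the direction of each step. Choose one component $C$ from each isomorphism class, and a walk $w_C$ that visits all its vertices. Let $m\ge1$ bound the lengths of these walks.

The sorts of $A$ are the set of walks with a given pattern, for each pattern of length at most $m$, and the set $\Hom(C,D)$, for each chosen $C$. On each sort of walks of positive length there are two operations, which delete the first and the last step. On $\Hom(C,D)$ there is one operation, the injection $\theta\mapsto\theta(w_C)$. The bound on preimages follows from $\Delta^\pm(D)<d$.

Each component $D_i$ of $D$ yields a component $A_i$ of $A$, formed by the walks in $D_i$ and the homomorphisms into $D_i$. A homomorphism $\varphi:D_i\to D_j$ induces one from $A_i$ to $A_j$, acting on walks vertex by vertex and sending $\theta$ to $\varphi\theta$. Conversely, let $\Phi:A_i\to A_j$ be a homomorphism and let $\varphi$ be its restriction to the walks of length zero. A walk of positive length is determined by its pattern and its two truncations. So, by induction on the length, $\Phi$ acts on walks vertex by vertex as $\varphi$. In particular $\varphi$ preserves arcs. Also $\Phi(\theta)$ and $\varphi\theta$ agree on $w_C$, so they are equal. Hence $\Hom(A_i,A_j)$ and $\Hom(D_i,D_j)$ are in a bijection that respects composition, which proves (i).

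Let $U$ consist of those $\theta$ that are isomorphisms onto a component of $D$. Then $U$ meets every $A_i$. For $\theta\in U\cap A_i$, the map $\varphi\theta$ determines $\varphi$ on $D_i$, which gives (ii).

Isomorphisms clearly preserve $U$. Suppose now that $\theta:C\to D_i$ and $\varphi:D_i\to D_j$ are homomorphisms with $\varphi\theta\in U$. Then $\theta(\varphi\theta)^{-1}\varphi$ is an idempotent endomorphism of $D_i$, and $\theta$ is an isomorphism from $C$ onto the corresponding retract. By admissibility this retract is $D_i$. So $\theta$ is an isomorphism, and hence so is $\varphi$. This proves (iii).
\end{proof}

\subsection{Equalising the degrees}\label{sec:layers}

\begin{lemma}\label{lem:layers}
Let $A$ and $U$ be as in Lemma~\ref{lem:detect}. There is a network $X$ with $\End(X)\cong\End(A)$ in which every hub is mixed and has degree $d$. It is connected if $A$ is.
\end{lemma}
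\begin{proof}
\emph{The base network.} We first encode $A$ as a network $S$ with $\alpha=\beta=\mathrm{id}$. Each element of $A$ is a block, whose type is its sort. For each operation $f$ and each $y$ in the target sort of $f$, let $n(f,y)=|f^{-1}(y)|$, and add
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item a hub $q_{f,y}$ and a block $e_{f,y}$, called a \emph{leaf}, with one slot, whose hub is $q_{f,y}$;
\item if $n(f,y)\ge1$, a hub $p_{f,y}$ and a block $\ell_{f,y}$, called a \emph{link}, with two slots, whose hubs are $p_{f,y}$ and $q_{f,y}$.
\end{itemize}
The leaves of $f$ form one type and its links form another. An element $x\in A$ has a slot with hub $p_{f,f(x)}$ for each operation $f$ defined on its sort, and a slot with hub $q_{f,x}$ for each operation $f$ into its sort. Thus $p_{f,y}$ has degree $n(f,y)+1\le d$, and $q_{f,y}$ has degree $2$ or $3$.

The components of $S$ correspond to those of $A$. A homomorphism $\varphi$ between components of $S$ maps $q_{f,y}$ to $q_{f,\varphi(y)}$. Hence it maps $e_{f,y}$, $\ell_{f,y}$ and $p_{f,y}$ to the corresponding objects for $(f,\varphi(y))$. It also maps $p_{f,f(x)}$ to $p_{f,f(\varphi(x))}$, so it commutes with $f$. Conversely, every homomorphism between components of $A$ extends in this way. So $\End(S)\cong\End(A)$, and Lemma~\ref{lem:detect}(ii) and (iii) hold for $S$.

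\emph{Layers and padding.} Take four disjoint copies of $S$, called \emph{layers} $0,1,2,3$. To each copy of $p_{f,y}$ attach $d-1-n(f,y)$ further copies of $\ell_{f,y}$, each with a new copy of $q_{f,y}$ in its second slot. Then attach further copies of $e_{f,y}$ to every copy of $q_{f,y}$, old or new, until its degree is $d$. These are the blocks and hubs of $X$. Every hub is mixed and has degree $d$. The projection $\pi:X\to S$, which sends each copy to its original, preserves types and satisfies $\pi(x[i])=\pi(x)[i]$.

List the copies of a block $s$ as $s^0,s^1,\dots,s^{m(s)}$, where $s^j$ is the copy in layer $j$ for $j\le3$. Note that $m(s)=3$ for $s\in A$. The padding added for $(f,y)$ depends only on $n(f,y)$, and we list it in the same way whenever these numbers agree.

For $s\notin U$, let $\alpha$ and $\beta$ fix $s^0$ and act on the other superscripts as $(1\,2\,\cdots\,m(s))$ and $(1\,2)$. For $s\in U$, let them act as $(0\,1\,2\,3)$ and $(0\,1)$. The orbits over $U$ join the four layers, so $X$ is connected if $A$ is.

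\emph{Endomorphisms.} Let $\Phi\in\End(X)$. It maps each orbit of $\langle\alpha,\beta\rangle$ onto an orbit. A non-trivial orbit $O$ has at least three elements, and $\alpha,\beta$ generate its symmetric group. This group is primitive, so $\Phi$ is constant or injective on $O$. Its centre is trivial, so in the injective case $\Phi$ preserves the order in which the orbits are listed. Among the types that occur in $U$, the orbits of size $4$ are exactly those over $U$. We conclude:
\begin{enumerate}[label=(\alph*)]
\item for $s\notin U$, the block $s^0$ is mapped to layer $0$, and there is an $s'\notin U$ such that either $\Phi(s^j)=s'^{\,j}$ for all $j\ge1$, or $\Phi(s^j)=s'^{\,0}$ for all $j\ge1$;
\item for $s\in U$, either there is an $s'\in U$ with $\Phi(s^j)=s'^{\,j}$ for all $j\ge0$, or there is an $s'\notin U$ with $\Phi(s^j)=s'^{\,0}$ for all $j\ge0$.
\end{enumerate}
So $\Phi$ maps layer $0$ to itself, where it induces some $\varphi\in\End(S)$. The restriction of $\pi\Phi$ to layer $1$ is also an endomorphism of $S$. By (b) it agrees with $\varphi$ on $U$, so it equals $\varphi$. Therefore $s'=\varphi(s)$ in (a) and (b).

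Two blocks of layer $1$ that share a hub have images that share a hub, and these images lie in layers $0$ and $1$. So they lie in the same layer. Hence, for each component $B$ of $S$, the copy of $B$ in layer $1$ is mapped entirely into layer $1$ or entirely into layer $0$. Apply (b) to some $s\in U\cap B$. By Lemma~\ref{lem:detect}(iii), the first case occurs exactly when $\varphi$ maps $B$ isomorphically onto a component. So for every block $s$ of $B$ and every $j$,
\begin{equation}\label{eq:lift}
\Phi(s^j)=\begin{cases}\varphi(s)^j&\text{if $\varphi$ maps $B$ isomorphically onto a component,}\\ \varphi(s)^0&\text{otherwise.}\end{cases}
\end{equation}
The images of the blocks determine those of the hubs, so $\varphi$ determines $\Phi$.

Conversely, let $\varphi\in\End(S)$. We check that \eqref{eq:lift} defines a homomorphism on each $\pi^{-1}(B)$. In the first case this holds because $\varphi$ preserves $U$ and the numbers $n(f,y)$ on $B$. In the second case the map is $\varphi\pi$ followed by the inclusion of layer $0$, so it respects types and slots. It is constant on orbits, and as $\varphi(B)\cap U=\emptyset$, the blocks in its image are fixed by $\alpha$ and $\beta$. So it commutes with both.

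Thus restriction to layer $0$ is a monoid isomorphism $\End(X)\to\End(S)$.
\end{proof}

\mainthm*
\begin{proof}
Apply Lemmas~\ref{lem:detect}, \ref{lem:layers} and~\ref{lem:network}, in this order.
\end{proof}

\maincor*
\begin{proof}
In each case we give a connected system $D$ with $\Delta^\pm(D)<d$ and the required monoid $M$. For (i) take a single vertex. For (ii) take the coloured Cayley graph of $M$, with an arc $(x,xc)$ of colour $c$ for all $x,c\in M$. Its endomorphisms are the left multiplications, and its indegree in each colour is at most $d-1$.

For (iii) let $M$ act on $[k]$, where $k<d$. The vertices of $D$ are the words over $[k]$ of lengths $1,\dots,k$. For each length $m\ge2$ use two colours, whose arcs join each word of length $m$ to the words obtained by deleting its first and its last letter. Put loops of one further colour at the words of length $1$, and loops of another at the words $\mu(1)\mu(2)\cdots\mu(k)$ with $\mu\in M$. Then $D$ is connected and $\Delta^\pm(D)\le k$. An endomorphism preserves lengths, so by induction it acts letter by letter as a map $\varphi:[k]\to[k]$. Such a map is an endomorphism if and only if $\varphi M\subseteq M$, that is, $\varphi\in M$.
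\end{proof}

\section{Monoids that need a large degree}\label{sec:sharp}

The first two parts of Theorem~\ref{thm:sharp} follow from one lemma. Let $c_i\in N_k$ be the constant map with value $i$.

\begin{lemma}\label{lem:star}
Let $k\ge3$ and let $M$ contain $N_k$ as a submonoid. Assume that $c_1Mc_1$ is a group, that $|Mc_1|\le2k$, and that $m^k$ does not divide $|M|$ for any $m\ge k$. Then every regular graph representing $M$ has degree greater than $k$.
\end{lemma}
\begin{proof}
Suppose that $G$ is $d$-regular with $d\le k$, and identify $\End(G)$ with $M$. Choose a vertex $v$ with $c_1(v)\ne c_2(v)$, and put $v_i=c_i(v)$. Then $\sigma(v_i)=v_{\sigma(i)}$ for $\sigma\in N_k$. Since $S_k$ is $2$-transitive, the $v_i$ are distinct, and their components are either all different or all equal.

If they are all different, they are $k$ isomorphic components. Now $|M|$ is the product of the numbers $|\Hom(C,G)|$ over all components $C$, so it is divisible by $m^k$ for some $m\ge k$. This is excluded, so one component $C$ contains all the $v_i$.

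Let $\rho_j\in N_k$ fix $j$ and send everything else to $1$. Let $\Sigma\le S_k$ be the stabiliser of $1$. The idempotent $\rho_2$ maps a $v_1$--$v_2$ path to a $v_1$--$v_2$ walk of vertices fixed by $\rho_2$. As $\Sigma$ fixes $v_1$ and moves $v_2$, this walk has an edge $pq$ such that $\Sigma$ fixes $p$ and moves $q$. If $\sigma\in\Sigma$ fixes $2$, then $\sigma\rho_2=\rho_2$, so $\sigma$ fixes $q$. These $\sigma$ form a maximal subgroup of $\Sigma$. Hence the $\Sigma$-orbit of $q$ consists of $k-1$ neighbours of $p$, and $\Sigma$ fixes at most one neighbour of $p$.

The vertex $p$ is fixed by $\rho_3=(2\,3)\rho_2(2\,3)$, and therefore by $\rho_2\rho_3=c_1$. Since $\Sigma c_1=\{c_1\}$, the map $c_1$ sends each neighbour of $p$ to a neighbour of $p$ fixed by $\Sigma$. So $d=k$, and $c_1$ sends all neighbours of $p$ to a single vertex $u$.

Consider the connected set $Z=c_1(C)$, which is fixed pointwise by $c_1$. The only neighbour of $p$ in $Z$ is $u$. Suppose that $u$ has a neighbour $p'\ne p$ in $Z$. Changing the value of $c_1$ at $p$ to $p'$ gives an endomorphism $x$, and $c_1xc_1$ identifies $p$ with $p'$. But each element of the group $c_1Mc_1$ permutes the image of $c_1$, a contradiction. So $Z=\{p,u\}$, and $C$ is bipartite. Then $(p,u)$ can be mapped to any ordered edge of $C$ by an element of $Mc_1$. This gives $|Mc_1|\ge k(k+1)>2k$, a contradiction.
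\end{proof}

\sharpthm*
\begin{proof}
(i) The monoid $M=\End(K_{1,k})$ consists of the $k^k$ transformations of the leaves, which fix the centre, and $k$ maps that send the centre to a leaf. We have $|Mc_1|=2k$ and $c_1Mc_1\cong\mathbb Z_2$. Moreover $|M|=k^k+k$ lies strictly between $k^k$ and $\min(2k^k,(k+1)^k)$. So Lemma~\ref{lem:star} applies for $k\ge3$. For $k=2$, the monoid has six elements and two units. A regular graph of degree $0$ or $1$ with $m$ components has $m^m$ or $(2m)^m$ endomorphisms, and one of degree $2$ has at least six automorphisms. So none of them represents $M$.

(ii) Lemma~\ref{lem:star} applies, as $|N_k|<k^k$, $|N_kc_1|=k$ and $c_1N_kc_1=\{c_1\}$.

(iii) Let $H$ consist of the edges $a_ib_i$, $i\in[n]$, and the path $a_0b_0a_0'$. Identify $\End(G)$ with $\End(H)$, and suppose that $d\le n-2$. The group $S_n$ acts on $H$ by permuting the indices in $[n]$. For $0\le i\le n$, let $z_i$ send all the vertices $a_j$ and $a_0'$ to $a_i$, and all the vertices $b_j$ to $b_i$. Then $\sigma z_i=z_{\sigma(i)}$ for $\sigma\in S_n$, where $\sigma(0)=0$. Choose $v\in V(G)$ with $z_1(v)\ne z_2(v)$. Put $v_i=z_i(v)$, and let $C_i$ be the component of $G$ containing $v_i$. By $2$-transitivity, $v_1,\dots,v_n$ are distinct.

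The groups $\Alt_{n-1}$ and $\Alt_n$ are simple and act trivially on any set of size at most $n-2$. So if one of them fixes a vertex of $G$, then it fixes its neighbours, and hence its whole component. Thus $\Alt_n$ fixes $C_0$ pointwise, and the stabiliser of $i$ in $\Alt_n$ fixes $C_i$ pointwise. It follows that $C_0,\dots,C_n$ are distinct. The components $C_1,\dots,C_n$ are isomorphic, and we now show that $C_0$ is isomorphic to them.

Let $e\in\End(H)$ send $a_1,b_1$ to $a_0,b_0$. Let $f\in\End(H)$ send $a_0,a_0'$ to $a_1$ and $b_0$ to $b_1$. Both fix all other vertices. Then $fe=f$, $ez_1=z_0$, and $fz_j=z_j$ for $j\in[n]$. In particular $e(C_1)\subseteq C_0$ and $f(C_1)\subseteq C_1$.

Suppose that $f$ is not the identity on $C_1$. Conjugating by $S_n$ gives, for each $i\in[n]$, an endomorphism $f_i$ that maps $C_i$ non-identically into itself and satisfies $f_iz_j=z_j$ for all $j\in[n]$. For $J\subseteq[n]$, let $f_J$ act as $f_i$ on each $C_i$ with $i\in J$, and as the identity elsewhere. This gives $2^n$ endomorphisms $x$ with $xz_j=z_j$ for all $j\in[n]$. In $H$, such an $x$ fixes the $n$ isolated edges pointwise, so there are only $|\Hom(K_{1,2},H)|=2n+6<2^n$ of them.

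Hence $fe=f$ is the identity on $C_1$, and $e$ is injective on $C_1$. By Observation~\ref{obs:basic}, $C_0\cong C_1$. So $\Alt_{n+1}$ embeds in $\Aut(G)\cong(\mathbb Z_2\wr S_n)\times\mathbb Z_2$. This is impossible, because the latter is an extension of a $2$-group by $S_n$, while $\Alt_{n+1}$ is simple, non-abelian and larger than $S_n$.
\end{proof}

In~\cite{KPsparse}, a monoid is called $k$-cancellative if it is left or right $k$-cancellative. Once the order of composition is fixed, the side matters. The next example shows that the left-handed versions of Corollary~\ref{cor:main}(ii) and of~\cite[Theorem~4.6]{KPsparse} hold only up to anti-isomorphism.

\begin{obs}\label{obs:left}
For every prime $p$, some left $2$-cancellative monoid is not represented by any graph of maximum degree less than $p$.
\end{obs}
\begin{proof}
Let $M=\mathbb Z_p\sqcup(\mathbb Z_p\times\mathbb Z_2)$, where $\mathbb Z_p$ keeps its group operation and
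\[
u\cdot(r,s)=(r,s),\qquad(r,s)\cdot u=(r+u,s),\qquad(r,s)\cdot(r',s')=(r',s+s').
\]
This is a left $2$-cancellative monoid. Suppose that $\End(G)=M$, where $G$ has maximum degree less than $p$. Put $z=(0,0)$ and $z'=(0,1)$. The group $\mathbb Z_p$ fixes the image of $z$ pointwise. So it fixes pointwise the union $G_1$ of the components that meet this image, and therefore $G_1\ne G$. Let $x$ act as $z'$ on $G_1$ and as the identity elsewhere. Then $xz=z'\ne z$, so $x\notin\mathbb Z_p$. Hence $zx=x$, and the image of $x$ lies in $G_1$, a contradiction.
\end{proof}

\section{Random rigid regular graphs}\label{sec:random}

Whether the binomial random graph has a proper retract is studied in~\cite{BonP,Wang}, and the latter uses a union bound over retractions. We also use such a bound, but only for retractions whose fibres are mostly small. The other retractions are excluded by sparsity, expansion and the chromatic number.

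Fix $d\ge6$. We use the pairing model, in which each of $n$ vertices has $d$ points and the $dn$ points are matched uniformly at random. An event of probability $o(1)$ in this model also has probability $o(1)$ for $G_{n,d}$, see~\cite[Chapter~9]{JLR}. The facts in the first lemma are standard.

\begin{lemma}\label{lem:typical}
There are $\varepsilon,\gamma,\delta>0$ such that a.a.s.\ in $G_{n,d}$
\begin{enumerate}
\item every set of $s\le\varepsilon n$ vertices spans at most $5s/4$ edges;
\item at least $\gamma\min(|Y|,n-|Y|)$ edges leave each vertex set $Y$;
\item no set of at least $(1-\delta)n$ vertices induces a $3$-colourable graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is due to Bollob\'as~\cite{Bol88}. For (i), a given $s$-set spans more than $5s/4$ pairs with probability at most $2^{ds}(2s/n)^{5s/4}$. The union bound is $\sum_{1\le s\le\varepsilon n}(c(s/n)^{1/4})^s$ with $c=c(d)$, and this is $o(1)$ for small $\varepsilon$.

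If (iii) fails, then some $3$-colouring of all the vertices has at most $2\delta m$ monochromatic pairs, where $m=dn/2$. Fix a colouring, and generate the pairing by ordering the points at random and pairing them off consecutively. The resulting sequence of colours is distributed as an i.i.d.\ sequence with the same colour proportions, conditioned on the exact counts. These counts are the most likely of at most $(dn+1)^2$ possibilities. In the i.i.d.\ sequence the pairs are bichromatic independently, each with probability at most $2/3$. So (iii) fails with probability at most
\[
3^n(dn+1)^2\binom{m}{\lfloor2\delta m\rfloor}(2/3)^{(1-2\delta)m}.
\]
As $3(2/3)^{d/2}\le8/9$, this is $o(1)$ for small $\delta$.
\end{proof}

A \emph{fibre} of a map is the preimage of one of its values.

\begin{lemma}\label{lem:fibres}
Fix $\eta>0$ and $K\ge1$. Then a.a.s.\ $G_{n,d}$ has no idempotent endomorphism that moves at least $\eta n$ vertices and has at most $\eta n/d$ vertices in fibres of size greater than $K$.
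\end{lemma}
\begin{proof}
Fix an idempotent map $r$ on the vertex set with these two properties. Let $W$ be the set of vertices it moves, and put $w=|W|$. Call a point \emph{heavy} if its vertex lies in a fibre of size greater than $K$. There are at most $\eta n$ heavy points. We count the pairings for which $r$ is an endomorphism.

First choose the set $T$ of points whose pair meets $W$. There are at most $2^{dn}$ choices, and $t=|T|\ge dw$. Pair the other points, in $(dn-t-1)!!$ ways. This determines the graph induced on the image of $r$. Next choose the partners of the heavy points of $T$, in at most $(dn)^{\eta n}$ ways. Each remaining point, at a vertex $u$ say, must be paired with a non-heavy point at a vertex that $r$ maps to a neighbour of $r(u)$. This leaves at most $d^2K$ choices for each such point.

The ratio $(dn-1)!!/(dn-t-1)!!$ is the product of the $t/2$ largest of the $dn/2$ factors of $(dn-1)!!$. Since $(dn-1)!!\ge(dn/2)!\ge n^{dn/2}$, the ratio is at least $n^{t/2}\ge n^{3w}$. So $r$ is an endomorphism with probability at most $c^nn^{\eta n-3w}$, where $c=c(d,K,\eta)$. For each $w\ge\eta n$ there are at most $2^nn^w$ maps $r$. The expected number of endomorphisms in question is therefore at most $n(2c)^nn^{-\eta n}=o(1)$.
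\end{proof}

\randomthm*
\begin{proof}
Let $d\ge6$, and take $\varepsilon,\gamma,\delta$ from Lemma~\ref{lem:typical}. Put $\eta=\varepsilon/(d+2)$, and choose $\theta\in(0,1)$ with $2d\theta/\gamma<\min(\delta,\eta/d)$. Let $J=\lceil1/\theta\rceil$, $K_0=\lceil1/\varepsilon\rceil$ and $K_{j+1}=dK_j/\theta$. A.a.s.\ $G=G_{n,d}$ has no non-trivial automorphism~\cite{Bol82}, and satisfies Lemma~\ref{lem:typical} and Lemma~\ref{lem:fibres} with $K=K_J$. Suppose that such a $G$ is not rigid. Then it has a non-bijective endomorphism, and some power $r$ of it is idempotent. Let $W\ne\emptyset$ be the set of vertices moved by $r$, and put $w=|W|$.

\emph{Case 1: $w<\eta n$.} Let $N$ be the set of vertices outside $W\cup r(W)$ with a neighbour in $W$, and put $Y=W\cup r(W)\cup N$. Then $|N|\le dw$ and $|Y|\le2w+|N|\le\varepsilon n$. By Lemma~\ref{lem:typical}(i), at least $(d-5/4)w$ edges meet $W$, and they all lie in $Y$. Each $v\in N$, with a neighbour $u\in W$, gives a further edge $r(u)v$ in $Y$, and these edges are distinct. Applying Lemma~\ref{lem:typical}(i) to $Y$ gives
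\[
(d-\tfrac54)w+|N|\le\tfrac54(2w+|N|).
\]
Together with $|N|\le dw$, this yields $d\le5$, a contradiction.

\emph{Case 2: $w\ge\eta n$.} For some $j<J$, at most $\theta n$ vertices lie in fibres with size in $(K_j,K_{j+1}]$. Let $Y$ be the union of the fibres of size at most $K_j$. At most $n/K_{j+1}$ fibres are larger than $K_{j+1}$. If a vertex is adjacent to one of them, then its image is one of the at most $dn/K_{j+1}$ neighbours of their images. So at most $K_jdn/K_{j+1}=\theta n$ vertices of $Y$ are adjacent to these fibres. In total, at most $2d\theta n$ edges leave $Y$. By Lemma~\ref{lem:typical}(ii),
\[
\min(|Y|,n-|Y|)\le2d\theta n/\gamma<\min(\delta,\eta/d)\,n.
\]
The image of $G-Y$ has at most $n/K_0\le\varepsilon n$ vertices. By Lemma~\ref{lem:typical}(i) it is $2$-degenerate, so it is $3$-colourable, and hence so is $G-Y$. By Lemma~\ref{lem:typical}(iii), $|Y|>\delta n$. Therefore $n-|Y|<\eta n/d$, which contradicts Lemma~\ref{lem:fibres}.

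Now let $d\in\{3,4\}$. Then $G_{n,d}$ is a.a.s.\ $3$-colourable, by Brooks' theorem for $d=3$ and by Shi and Wormald~\cite{SW} for $d=4$. It contains a triangle with probability tending to $1-e^{-(d-1)^3/6}>0$, see~\cite[Theorem~9.5]{JLR}. When both hold, it has an endomorphism onto that triangle.
\end{proof}

\section{Discussion}\label{sec:discussion}

Let $\rho(M)$ be the least degree of a regular graph representing $M$, and let $\kappa(M)$ be the least maximum degree of an admissible graph representing $M$. Theorem~\ref{thm:main} gives
\[
\kappa(M)\le\rho(M)\le\max(\kappa(M)+1,3).
\]
The upper bound is attained by the endomorphism monoids of stars, and the lower bound by the trivial monoid. Is there an algebraic criterion that decides between the two values?

For $d=3$ the range $g\ge4$ in Theorem~\ref{thm:main} cannot be extended, since by Brooks' theorem no cubic graph with a triangle is rigid. We have not treated girth exactly $3$ for $d\ge4$.

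Theorem~\ref{thm:random} leaves out $d=5$. D\'iaz et al.~\cite{Diaz} prove that $G_{n,5}$ is a.a.s.\ $3$-colourable, subject to a numerically supported hypothesis on the maximum of an explicit function. Under that hypothesis, $G_{n,d}$ is a.a.s.\ rigid exactly when $d\ge6$. Is $G_{n,d}$ a.a.s.\ rigid for $3\le d\le5$ when conditioned to have no triangle?

\end{document}
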